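\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}

\def\bC{\mathbb C}\def\bN{\mathbb N}\def\bR{\mathbb R}\def\bZ{\mathbb Z}
\def\cC{\mathcal C}\def\cE{\mathcal E}\def\cF{\mathcal F}\def\cK{\mathcal K}
\def\cL{\mathcal L}\def\cM{\mathcal M}\def\cW{\mathcal W}\def\sL{\mathscr L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Real trace expansions on manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Pseudo-differential operators, Dirichlet realisation, non-commutative residue, canonical trace, fractional Laplacian}
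\subjclass[2020]{58J40, 58J42, 58J50, 35R11}

\begin{abstract}
We expand the trace of $A\eta(t\cL)$ to all orders as $t\to0^+$. Here $\eta$ is any Schwartz function, $A$ is a classical pseudo-differential operator, and $\cL$ is the Dirichlet realisation, on a compact manifold with boundary, of a self-adjoint elliptic pseudo-differential operator of any positive order. No transmission condition is imposed. The boundary creates a two-parameter family of new exponents, but the term of order $t^0$ is still governed by the non-commutative residue and the canonical trace. In particular, the heat trace of the restricted fractional Laplacian on a smooth domain has a complete expansion. The main tool is a commutator recursion for products of resolvents.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The behaviour of $\tr(A\eta(t\cL))$ for small $t$ encodes the heat coefficients of an elliptic operator $\cL$, the poles of its zeta function, and the regularised traces of the operator $A$. On a closed manifold, Fischer \cite[Theorem 1.1]{F} proved a full expansion when the Schwartz function $\eta$ vanishes near $0$. For general $\eta$, and under arithmetic conditions on the orders, she obtained an expansion up to $o(1)$. She identified the constant terms with the non-commutative residue and the canonical trace, and left open the extension to manifolds with boundary.

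In this paper we carry out that extension for the Dirichlet realisation, to all orders and for all $\eta$. The notation in the following summary is explained in Section \ref{sec_stat}; we write $\bN_0=\{0,1,\ldots\}$ and $\bZ_n=\{-n,-n+1,\ldots\}$.

\begin{theorem}\label{thm_intro}
Let $\cL$ be the Dirichlet realisation on $\Omega\subset M$ of an operator $P\in\Psi^{m_0}_{cl}(M)$ as in Setting \ref{set}. Let $A\in\Psi^m_{cl}(M)$, $m\in\bC$. Assume that $\Re m<m_0+1$, or that the kernel of $A$ is compactly supported in $\Omega\times\Omega$. Set
$$
I=\{km_0+j:\ k,j\in\bN_0\},\qquad
J=\begin{cases}I\cup(I+m_0+1-m)&\text{if }\Re m<m_0+1,\\ I&\text{otherwise.}\end{cases}
$$
Let $\eta:\bR\to\bC$ be a Schwartz function.
\begin{enumerate}
\item There are constants $c_j$ and polynomials $p_\gamma$ such that, as $t\to0^+$,
\begin{equation}\label{eq_main}
\tr(A\eta(t\cL))\sim\sum_{j\geq0}c_j\,t^{\frac{j-m-n}{m_0}}+\sum_{\gamma\in J}p_\gamma(\log t)\,t^{\frac{\gamma}{m_0}}.
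\end{equation}
\item If $m\notin\bZ_n$, the term of order $t^0$ is $\eta(0)\TR_\Omega(A)$. If $m\in\bZ_n$, it is
$$
-\frac{\res_\Omega(A)}{m_0}\Big(\eta(0)\log t+\int_0^\infty\eta'(u)\log u\,du\Big)+\eta(0)\,C(A,\cL),
$$
with $C(A,\cL)$ independent of $\eta$. For $\eta$ vanishing near $0$, this equals $\frac{\res_\Omega(A)}{m_0}\int_0^\infty\eta(u)\frac{du}u$.
\end{enumerate}
\end{theorem}

When $\Omega=M$ there is no condition on $A$, and the more precise Theorem \ref{thm_main} below contains \cite[Theorem 1.1]{F}. We claim no novelty in that case, where full expansions are accessible by classical methods \cite{DG,GS,LS}. When there is a boundary, the bound $\Re m<m_0+1$ cannot be relaxed. Moreover, the new exponents do occur, even for $A=1$ and $\eta\in C_c^\infty(0,\infty)$. So the verbatim analogue of \cite[Theorem 1.1(1)]{F} is false; see Proposition \ref{prop_opt}.

For differential boundary problems, full expansions go back to Seeley \cite{See}. The closest earlier result is due to Grubb and Schrohe \cite{GSc}, see also \cite{Gr}. They expand the heat and resolvent traces and identify the residue when $\cL$ is a second order differential operator and $A$ belongs to the Boutet de Monvel algebra. This requires integer orders and the transmission condition. On the other hand, they allow singular Green terms and any integer order for $A$, which we do not.

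Much less is known when $\cL$ is non-local. Widom \cite{Wi} obtained a finite heat expansion for a class of integral operators on bounded domains. For the restricted fractional Laplacian, two terms are known for the heat trace \cite{BK,BKS}, for eigenvalue sums \cite{FG} and, under a dynamical condition, for the counting function \cite{Iv}. Finer results on an interval are in \cite{Pa,Zh}. To our knowledge, no complete expansion of the heat trace of this operator was available.

We construct no parametrix and use no Wiener--Hopf factorisation. Instead, we show that the derivative in $t$ of a product of resolvents is, to leading order, a commutator with vector fields tangent to the boundary. This gives a triangular system of Euler equations, which we close by an induction on the precision. The use of Euler-type commutators comes from the work of Guillemin \cite{Gu} and Higson \cite{Hi} on closed manifolds. The regularity estimate at the boundary follows the translation method of Savar\'e \cite{Sa}, applied to the fractional Laplacian in \cite{BN}. As in \cite{F}, the function $\eta$ enters through the Helffer--Sj\"ostrand formula. The method does not give closed formulae for the boundary coefficients.

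Section \ref{sec_stat} contains the setting and the detailed statements. Section \ref{sec_words} develops the calculus of products of resolvents, and the proofs are completed in Section \ref{sec_proofs}.

\section{Settings and statements}\label{sec_stat}

\subsection{The Dirichlet realisation}

\begin{setting}\label{set}
Let $M$ be a closed Riemannian manifold of dimension $n\geq1$. All operators act on the sections of a Hermitian vector bundle with a unitary connection $\nabla$; we omit the bundle from the notation.
\begin{enumerate}
\item $\Omega=\{\rho>0\}\neq\emptyset$, where $\rho\in C^\infty(M,\bR)$ and $d\rho\neq0$ on $\{\rho=0\}$. We allow $\Omega=M$.
\item $P\in\Psi^{m_0}_{cl}(M)$, with $m_0>0$, is formally self-adjoint and has a positive definite principal symbol.
\item $\cL$ is the self-adjoint operator on $L^2(\Omega)$ associated with the form $(Pu,u)$ on
$$
\dot H^{m_0/2}=\{u\in H^{m_0/2}(M):\ \operatorname{supp}u\subset\bar\Omega\}.
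$$
\end{enumerate}
\end{setting}

Every smooth compact manifold with boundary arises as such a set $\bar\Omega$. The form domain is the closure of $C_c^\infty(\Omega)$, so $\cL$ is the Friedrichs extension. We write $\Pi$ for multiplication by the indicator function of $\Omega$, and extend sections on $\Omega$ by zero.

Let $(e_i)$ be an orthonormal basis of eigensections of $\cL$, with eigenvalues $\lambda_1\leq\lambda_2\leq\ldots$. By the min-max principle, $\lambda_i\geq c\,i^{m_0/n}$ for large $i$. The $e_i$ are smooth in $\Omega$, and Lemma \ref{lem_reg} will show that they lie in $H^s(M)$ for all $s<(m_0+1)/2$. So for $A$ as in Theorem \ref{thm_intro} we may define
$$
\tr(A\eta(t\cL))=\sum_i\eta(t\lambda_i)(Ae_i,e_i),\qquad
\zeta(s)=\sum_{\lambda_i>0}\lambda_i^{-s}(Ae_i,e_i).
$$
We will see that $(Ae_i,e_i)$ grows at most polynomially, so both series converge, the second for large $\Re s$. The first is the usual trace whenever $\Pi A\eta(t\cL)$ is trace-class on $L^2(\Omega)$.

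\subsection{The non-commutative residue and the canonical trace}\label{subsec_res}

Let $a\sim\sum a_{m-j}$ be a local symbol of $A$, for the phase $e^{ix\cdot\xi}$. The expressions
$$
\res_x(A)=\frac{dx}{(2\pi)^n}\int_{|\xi|=1}\tr a_{-n}(x,\xi)\,d\varsigma(\xi),\qquad
\TR_x(A)=\frac{dx}{(2\pi)^n}\ \mathrm{f.p.}\!\int_{\bR^n}\tr a(x,\xi)\,d\xi
$$
define densities on $M$. The first is zero if $m\notin\bZ_n$; the second, a Hadamard finite part, is used only in that case. We denote their integrals over $\Omega$ by $\res_\Omega(A)$ and $\TR_\Omega(A)$.

We use the following classical result \cite{Wo,KV,Sc}. Suppose that $P>0$. The fibre trace of the kernel of $AP^{-s}$ on the diagonal extends meromorphically to $s\in\bC$, as a continuous density on $M$. At $s=0$ it has at most a simple pole, with residue $\res_x(A)/m_0$. If $m\notin\bZ_n$, its value at $s=0$ is $\TR_x(A)$.

\subsection{Main trace expansions}

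The Mellin transform $\cM\eta(s)=\int_0^\infty\eta(u)u^{s-1}du$ extends meromorphically to $\bC$, with at most simple poles in $-\bN_0$. We set
$$
s_j=\frac{m+n-j}{m_0},\qquad \nu(k)=\#\{i\in\{1,\ldots,k\}:\ im_0\in\bZ\}.
$$

\begin{theorem}\label{thm_main}
Under the hypotheses of Theorem \ref{thm_intro}, the expansion \eqref{eq_main} holds, and the constant in each remainder estimate is a Schwartz semi-norm of $\eta$. Furthermore:
\begin{enumerate}
\item The function $\zeta$ extends meromorphically to $\bC$, and
$$
\sum_{\lambda_i>0}\eta(t\lambda_i)(Ae_i,e_i)\sim\sum_{s}\Res_{s}\big(t^{-s}\cM\eta(s)\zeta(s)\big).
$$
\item If $j-m-n\notin J$, then $c_j=\cM\eta(s_j)\Res_{s_j}\zeta$. This residue depends only on $\Omega$ and on the first $j+1$ homogeneous components of the symbols of $A$ and $P$.
\item If $\Omega=M$, then $\zeta$ has at most simple poles, all among the $s_j$, and the last assertion of Part (2) holds for every $j$.
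\item If $m_0$ is irrational and $m\notin\bZ+m_0\bZ$, no logarithm occurs.
\item If $A$ is multiplication by a function $\phi\in C^\infty(M)$, then
\begin{equation}\label{eq_phi}
\tr(\phi\,\eta(t\cL))\sim\sum_{j\geq0}c_j\,t^{\frac{j-n}{m_0}}+\sum_{k\geq1}\sum_{j\geq0}\sum_{l=0}^{\nu(k)}c_{k,j,l}\,t^{k+\frac j{m_0}}\log^lt.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm_TR}
Under the same hypotheses, $\zeta$ has at most a simple pole at $0$, with residue $\res_\Omega(A)/m_0$. If $m\notin\bZ_n$, then
$$
\zeta(0)+\sum_{\lambda_i\leq0}(Ae_i,e_i)=\TR_\Omega(A).
$$
\end{theorem}

These two statements imply Theorem \ref{thm_intro}, because
$\cM\eta(s)=\eta(0)/s-\int_0^\infty\eta'(u)\log u\,du+O(s)$ near $s=0$.

\subsection{Corollaries and optimality}

The proof also expands matrix coefficients, and in particular the heat content.

\begin{corollary}\label{cor_content}
In Setting \ref{set}, for smooth sections $u,v$ on $M$ and any Schwartz function $\eta$,
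$$
(\eta(t\cL)\Pi u,v)\sim\sum_{k,j\geq0}\sum_{l=0}^{\nu(k)}b_{k,j,l}\,t^{k+\frac j{m_0}}\log^lt.
$$
\end{corollary}

\begin{corollary}\label{cor_frac}
Let $\cL$ be the Friedrichs extension of $(-\Delta_{\bR^n})^{\alpha/2}$, $\alpha>0$, from $C_c^\infty(\Omega)$, where $\Omega\subset\bR^n$ is bounded and smooth. Then $\tr e^{-t\cL}$ has a complete expansion \eqref{eq_phi} with $m_0=\alpha$, free of logarithms if $\alpha$ is irrational. The function $\sum\lambda_i^{-s}$ extends meromorphically to $\bC$ and is regular at $0$. In particular, the zeta determinant of $\cL$ is well defined.
\end{corollary}

\begin{proof}
Place $\bar\Omega$ inside a fundamental cube of a large torus $M$. Choose smooth functions with $\chi_1^2+\chi_2^2=1$, where $\chi_1$ is supported inside the cube and $\chi_2=0$ near $\bar\Omega$. Apply Theorems \ref{thm_main} and \ref{thm_TR} with $A=1$ and
$P=\chi_1(-\Delta_{\bR^n})^{\alpha/2}\chi_1+\chi_2(1-\Delta_M)^{\alpha/2}\chi_2$.
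\end{proof}

The hypothesis $\Re m<m_0+1$ fails to be improvable already for the Dirichlet Laplacian. Its first eigenfunction has a non-zero normal derivative, so its extension by zero is not in $H^{3/2}(M)$. Hence $(Ae_1,e_1)=\infty$ for $A=(1-\Delta)^{3/2}$. The next statement shows that both parameters in $I$ are needed.

\begin{proposition}\label{prop_opt}
In Setting \ref{set}, let $P$ be scalar, $m_0>1$ irrational and $\partial\Omega\neq\emptyset$. Let $1\leq j\leq k$. There are a self-adjoint smoothing operator $S$ of rank at most one and a function $\eta\in C_c^\infty(0,\infty)$ with the following property. For the Dirichlet realisation $\cL'$ of $P+S$, the power $t^{k+j/m_0}$ has a non-zero coefficient in both $\tr e^{-t\cL'}$ and $\tr\eta(t\cL')$.
\end{proposition}

None of these powers is of the form $t^{(j'-n)/m_0}$ with $j'\in\bN_0$. We do not prove that the exponents with $j>k$ all occur.

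\section{Products of resolvents}\label{sec_words}

Throughout the rest of the paper,
$$
\mu=m_0/2,\qquad h=t^{1/m_0},\qquad\theta=h\partial_h,\qquad z\in\bC\setminus\bR.
$$
\emph{The constants implicit in $O(\cdot)$ and $\lesssim$ are independent of $t$ and grow at most polynomially in $|z|+|\Im z|^{-1}$.}

\subsection{The resolvent}

Let $\Lambda=(1+\nabla^*\nabla)^{1/2}$. We write $H_h^s$ for the space $H^s=H^s(M)$ with the norm $|u|_s=\|(1+h\Lambda)^su\|_{L^2}$. For $s\geq0$ this norm is uniformly equivalent to $\|u\|_{L^2}+h^s\|u\|_{H^s}$. With duality, it follows that operators of order $0$ are uniformly bounded on every $H_h^s$. Therefore
\begin{equation}\label{eq_B}
B=O(h^{-b}):H_h^s\to H_h^{s-b}\qquad\text{for }B\in\Psi^b(M),\ b\geq0.
\end{equation}
By G\aa rding's inequality, we may fix $t_0\leq1$ such that $Q=tP+1$ satisfies $(Qu,u)\asymp|u|_\mu^2$ for $0<t\leq t_0$. We restrict $t$ to this interval and set
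$$
R_M=(tP-z)^{-1},\qquad R_\Omega=(t\cL-z)^{-1}\Pi.
$$
The Sobolev spaces of $M$ form the Hilbert scale of $P$. So the spectral theorem gives, for all $s\in\bR$,
\begin{equation}\label{eq_RM}
R_M=O(1):H^s\to H^s,\qquad tR_M=O(1):H^s\to H^{s+m_0}.
\end{equation}
The operator $R_\Omega$ extends to $H^{-\mu}$: the section $u=R_\Omega f$ is the unique element of $\dot H^\mu$ with $(tP-z)u=f$ in $\Omega$.

\begin{lemma}\label{lem_reg}
For $|\sigma|<1/2$, we have $R_\Omega=O(1):H_h^{\sigma-\mu}\to H_h^{\sigma+\mu}$.
\end{lemma}

\begin{proof}
Let $G=(t\cL+1)^{-1}\Pi$. The Lax--Milgram lemma gives $G=O(1):H_h^{-\mu}\to H_h^\mu$. Let $E_k$ be the spectral projection of $1+h\Lambda$ on $[2^k,2^{k+1})$. Take $f=E_kf$ with $|f|_{-\mu}=1$, and set $u=Gf$.

Choose finitely many vector fields which span $TM$ and point strictly into $\Omega$ along $\partial\Omega$. Transporting sections as half-densities along their flows gives unitary groups $U_\tau=e^{\tau X_i}$. Each $X_i$ is a first order operator with scalar principal symbol, so $[P,X_i]\in\Psi^{m_0}$. For $\tau\geq0$, the operator $U_\tau$ preserves $\dot H^\mu$. Let $0\leq\tau\leq h$ and $w=U_\tau u-u$. Then $(Qu,w)=(f,w)$, and \eqref{eq_B} gives
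$$
|w|_\mu^2\lesssim(Qw,w)=\big((U_{-\tau}QU_\tau-Q)u,u\big)-2\Re\big((U_{-\tau}-1)f,u\big)\lesssim2^k\tau/h.
$$

For $l>k$, put $\tau_l=2^{-l}h$, $\omega=2^{(k-l)/2}$ and $u_i=\tau_l^{-1}\int_0^{\tau_l}e^{\tau X_i}u\,d\tau$. We obtain $|u-u_i|_\mu\lesssim\omega$ and $|X_iu_i|_\mu\lesssim\omega/\tau_l$. By ellipticity, $1=B_0+\sum B_iX_i$ with $B_0,B_i\in\Psi^{-1}$, so that
$$
u=B_0u+\sum_i B_iX_i(u-u_i)+\sum_i B_iX_iu_i.
$$
As $\|E_l\Lambda^{-1}\|\leq2\tau_l$, this yields $|E_lu|_\mu\lesssim\omega$. Since $G$ is self-adjoint, we have for all $k,l$
$$
E_lGE_k=O(2^{-|k-l|/2}):H_h^{-\mu}\to H_h^\mu.
$$
Schur's test now proves the lemma for $G$.

By iteration, for large $p$ the operator $G^p$ is $O(1)$ from $H_h^{\sigma-\mu}$ to $L^2$ and from $L^2$ to $H_h^{\sigma+\mu}$. We conclude with $\|R_\Omega\|_{\sL(L^2)}\leq|\Im z|^{-1}$ and the identity
$$
R_\Omega=\sum_{i=1}^{2p}(z+1)^{i-1}G^i+(z+1)^{2p}G^pR_\Omega G^p.\qedhere
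$$
\end{proof}

Taking $t=t_0$ and $e_i=(t_0\lambda_i+1)^pG^pe_i$, we see that $\|e_i\|_{H^{\sigma+\mu}}$ grows at most polynomially in $\lambda_i$.

\subsection{Words and cycles}

We fix an integer $K$ with $Km_0>n+1+|m|$.

\begin{definition}
A \emph{letter} is an operator of one of the following kinds:
\begin{itemize}
\item multiplication by a scalar function $\phi\in C^\infty(M)$, of \emph{depth} $0$;
\item $tB$ with $B\in\Psi_{cl}^{m_0-d}(M)$, of depth $d\in\bN_0$;
\item an element of $\Psi^{m-d}_{cl}(M)$, of depth $d\in\bN_0$; such a letter is called \emph{marked}.
\end{itemize}
A \emph{word} is a formal product $W=RT_1R\cdots T_\ell R$, $\ell\geq0$, in which the $T_i$ are letters and at most one is marked. A \emph{cycle} is a product $C=T_0W$, where $W$ is an unmarked word containing at least $K$ functions, and $T_0$ is a function or a marked letter.

The depth of a word or cycle is the sum of the depths of its letters. We put $m_W=m$ if $W$ is marked and $m_W=0$ otherwise, and similarly for cycles. Substituting $R_\Omega$ or $R_M$ for $R$ gives operators $W_\Omega,C_\Omega$ or $W_M,C_M$.
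\end{definition}

Different occurrences of $R$ may refer to different operators $P$ as in Setting \ref{set}, with the same $\Omega$ and $m_0$. This changes nothing in the arguments, and is needed only for the locality statements.

Whenever we substitute $R_\Omega$ in a marked word or cycle, we assume $\Re m<m_0+1$ and fix $\sigma_0\in[0,1/2)$ with $\Re m\leq m_0+2\sigma_0$. In the unmarked case we take $\sigma_0=0$. Set $\kappa=\min(1,m_0)$.

\begin{lemma}\label{lem_est}
Let $q$ be the number of unmarked letters of positive depth in the word or cycle considered.
\begin{enumerate}
\item If $W$ is unmarked and $|\sigma|<1/2$, then $W_\Omega=O(h^{\kappa q}):H_h^{\sigma-\mu}\to H_h^{\sigma+\mu}$. In particular, $W_\Omega=O(1)$ on $L^2$.
\item For every word, $W_\Omega=O(h^{\kappa q-m_0-1}):H^1\to H^{-1}$.
\item For every cycle, $C_\Omega$ is trace-class on $H_h^{-\sigma_0-\mu}$, with trace norm $O(h^{\kappa q-(K+1)m_0-1})$. The operator $C_M$ is trace-class on every $H^s$.
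\item If $W$ is unmarked of depth $d$, then $\partial_t^kW_M=O(1):H^s\to H^{s+d-km_0}$ for all $s$ and $k$. Hence $W_M$ is a polynomial in $t$ modulo $O(t^k)$ in $\sL(H^s,H^{s+d-km_0})$. Its constant term $W_M(0)$ is zero if $W$ contains a letter $tB$, and is the function $(-z)^{-\ell-1}T_1\cdots T_\ell$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq_B}, an unmarked letter is $O(1)$ from $H_h^{\sigma+\mu}$ to $H_h^{\sigma-\mu}$, and it is $O(h^\kappa)$ if its depth is positive. With Lemma \ref{lem_reg}, this gives Part (1).

A marked letter is $O(h^{-m_0-1})$ from $H_h^{\sigma_0+\mu}$ to $H_h^{-\sigma_0-\mu}$. Part (2) follows by using Part (1) with $\sigma=\sigma_0$ on its right and $\sigma=-\sigma_0$ on its left.

Since $Km_0-2\sigma_0>n$, a function, viewed as a map $H_h^{\sigma+\mu}\to H_h^{\sigma+2\sigma_0/K-\mu}$, lies in the Schatten class of exponent $K$ with norm $O(h^{-m_0})$. We use $K$ such letters to raise $\sigma$ from $-\sigma_0$ to $\sigma_0$, and apply H\"older's inequality. This proves Part (3) for $C_\Omega$. For fixed $t$, the operator $C_M$ is pseudo-differential of order less than $-n$.

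Part (4) follows from \eqref{eq_RM}, the formula $\partial_tR_M=-R_MPR_M$ and Taylor's formula.
\end{proof}

The trace of an operator on $H^s$ can be computed in an eigenbasis of $\Lambda$. It is therefore the same on all the Sobolev spaces where the operator is trace-class.

\subsection{Commutator identities}

Let $\cW_d$ be the linear span of the words of depth $d$, taken all marked or all unmarked. We use the same notation for cycles. A letter of depth $d+1$ is also a letter of depth $d$, so $\cW_{d+1}\subset\cW_d$.

A vector field $V$ acts on sections as $\nabla_V$. Suppose that $V$ is tangent to $\partial\Omega$, and let $U_\tau=e^{\tau V}$. This group preserves $\dot H^\mu$ and commutes with $\Pi$. So $U_\tau R_\Omega U_{-\tau}$ is the solution operator of the Dirichlet problem for $tU_\tau PU_{-\tau}-z$. By the resolvent identity, it is differentiable in $\tau$ in the norms of Lemma \ref{lem_reg}. The same applies to $U_\tau=e^{i\tau f}$ with $f\in C^\infty(M,\bR)$. We obtain, for both $R=R_\Omega$ and $R=R_M$,
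\begin{equation}\label{eq_comm}
[V,R]=-R\,t[V,P]\,R,\qquad[f,R]=-R\,t[f,P]\,R,\qquad\theta R=-m_0R\,tP\,R.
\end{equation}
Consequently,
\begin{equation}\label{eq_filt}
[V,\cW_d]\subset\cW_d,\qquad[f,\cW_d]\subset\cW_{d+1},\qquad\theta\cW_d\subset\cW_d,
\end{equation}
and the same formal expressions serve for $\Omega$ and for $M$.

By the proof of Lemma \ref{lem_est}, conjugated cycles are differentiable in trace norm. The invariance of the trace under conjugation then gives, for $\psi\in C^\infty(M)$,
\begin{equation}\label{eq_trV}
\tr(\psi[V,C_\Omega])=-\tr((V\psi)C_\Omega),\qquad\tr(\Pi\psi[V,C_M])=-\tr(\Pi(V\psi)C_M).
\end{equation}
If we work on $M$ only and omit $\Pi$, all this holds for arbitrary $V$.

Using a partition of unity, choose finitely many real functions $f_i$ and vector fields $\tilde V_i$ such that $\sum_i df_i(v)\tilde V_i=v$ for all $v\in TM$. Choose also a vector field $Z$ with $Z\rho=1$ near $\partial\Omega$; then $Z\rho-1$ is a smooth multiple of $\rho$. The fields $V_i=\tilde V_i-(\tilde V_i\rho)Z$ and $\rho Z$ are tangent to $\partial\Omega$, and
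\begin{equation}\label{eq_frame}
\sum_i\langle\xi,V_i\rangle df_i+\langle\xi,Z\rangle d\rho=\xi\quad(\xi\in T^*M),\qquad\sum_iV_if_i=n-Z\rho.
\end{equation}
We define
$$
\cE_0(T)=\sum_i\big([f_i\tilde V_i,T]-f_i[\tilde V_i,T]\big),\qquad
\cE(T)=\sum_i\big([f_iV_i,T]-f_i[V_i,T]\big)+[\rho Z,T].
$$
These are infinitesimal dilations, centred at a variable point of $M$ and of $\partial\Omega$ respectively. Note that $[fV,T]-f[V,T]=[f,T]V$ on smooth sections.

\begin{lemma}\label{lem_euler}
Let $W$ be a word or a cycle of depth $d$. On both $\Omega$ and $M$, with the same right-hand side,
$$
(\theta+\cE+m_W-d)W\in\rho\,\cW_d+\cW_{d+1}.
$$
On $M$, we also have $(\theta+\cE_0+m_W-d)W\in\cW_{d+1}$.
\end{lemma}

\begin{proof}
Let $B\in\Psi^b_{cl}(M)$ have principal symbol $\beta$. Then
$$
\cE(B)=\sum_i[f_i,B]V_i+[\rho,B]Z+\rho[Z,B].
$$
By \eqref{eq_frame}, the first two terms together have principal symbol $-\xi\cdot\partial_\xi\beta=-b\beta$. Hence $\cE(B)=-bB+\rho[Z,B]$ modulo $\Psi^{b-1}_{cl}(M)$. For a function, $\cE(\phi)=\rho\,(Z\phi)$. As $\theta t=m_0t$, the statement holds for each single letter.

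Next, \eqref{eq_comm} gives
$$
(\theta+\cE)R=-R\,t\big(m_0P+\cE(P)\big)R+\sum_i[f_i,R]\,t[V_i,P]\,R.
$$
This lies in $\rho\cW_0+\cW_1$, since by \eqref{eq_filt} moving $\rho$ to the left only produces terms of higher depth. Finally,
$$
\cE(T_1T_2)=\cE(T_1)T_2+T_1\cE(T_2)-\sum_i[f_i,T_1][V_i,T_2].
$$
So $\theta+\cE$ is a derivation modulo terms of higher depth, and the first assertion follows. The proof for $\cE_0$ is the same, without the terms containing $Z$.
\end{proof}

\section{Proof of Theorems \ref{thm_main} and \ref{thm_TR}}\label{sec_proofs}

\subsection{Expansions and Euler equations}

Let $F$ be a function of $(h,z)$ with values in a Banach space. We say that $F$ has an \emph{expansion to order $N$} if it is a finite sum of terms $F_{\gamma,l}(z)h^\gamma\log^lh$, with $F_{\gamma,l}=O(1)$, plus a remainder which is $O(h^{N'})$ for all $N'<N$.

The expansion is \emph{of type $I$} if, for each term, there are $k,j\in\bN_0$ with $\gamma=km_0+j$ and $l\leq\nu(k)$. It is \emph{of type $tI$} if it is $t$ times an expansion of type $I$. We will use two facts.
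\begin{itemize}
\item Since $\nu(k_1)+\nu(k_2)\leq\nu(k_1+k_2)$, type $I$ is stable under products.
\item A term of type $tI$ with an integer exponent is still of type $I$ after multiplication by $\log h$. Indeed, $\nu(k)=\nu(k-1)+1$ when $km_0\in\bZ$.
\end{itemize}

\begin{lemma}\label{lem_ode}
Let $\gamma_1,\ldots,\gamma_r\in\bC$ be distinct. Suppose that $F$ is smooth in $h$, that its derivatives are $O(1)$ at $t=t_0$, and that $G=\prod_i(\theta-\gamma_i)F$ has an expansion to order $N$. Then so has $F$. Its terms are pure powers $h^{\gamma_i}$ and terms with the exponents of $G$. At such an exponent, the highest power of $\log h$ is at most that in $G$, increased by one if the exponent is one of the $\gamma_i$.
\end{lemma}

\begin{proof}
By iteration it suffices to solve $(\theta-\gamma)F=G$. Each term of $G$ has an explicit solution of the stated form. For the remainder $G_0$, a solution is $h^\gamma\int^hG_0(u)u^{-\gamma-1}du$. We integrate from $0$ if $\Re\gamma<N$, and from $t_0^{1/m_0}$ otherwise. In both cases the result is $O(h^{N'})$ for all $N'<N$. What is left is a multiple of $h^\gamma$, whose coefficient is bounded by evaluating at $t=t_0$.
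\end{proof}

\subsection{Expansion of words}

For $j\in\bN_0$ we write $\rho_+^j=\Pi\rho^j$. This function is of class $C^{j-1}$ when $j\geq1$, so it acts boundedly on $H^s$ for $|s|\leq j-1$. In the next statement, it is essential that $s$ does not depend on the word.

\begin{proposition}\label{prop_word}
For every $N$ there is $s=s(N)$ such that, for every word $W$, the operator $W_\Omega$ has an expansion to order $N$ in $\sL(H^s,H^{-s})$. If $W$ is unmarked, the expansion is of type $I$, with constant term $\Pi W_M(0)$. If $W$ is marked, its exponents lie in $I\cup(I+1-m)$.
\end{proposition}

\begin{proof}
We drop the subscript $\Omega$.

\emph{Step 1: the recursion.}
Let $\cC_r$ be the span of the operators $D_1\rho^jWD_2$, where $W\in\cW_d$, $j+d=r$, and $D_1,D_2$ are differential operators of order at most $r$. On smooth sections,
$$
\rho^j\cE(W)=-(j+1)(Z\rho)\rho^jW+Z\rho^{j+1}W-\rho^{j+1}WZ+\rho^j[\rho,W]Z+\sum_i\rho^j[f_i,W]V_i.
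$$
With \eqref{eq_filt} and Lemma \ref{lem_euler}, this gives $(\theta+m_W-1-r)\,\cC_r\subset\cC_{r+1}$. Hence, for every word $W$ and every $r$,
\begin{equation}\label{eq_recW}
\prod_{i=1}^{r}(\theta+m_W-i)\,W\in\cC_r.
\end{equation}

\emph{Step 2: large powers of $\rho$.}
For $j>m_0+3$, the function $\rho_+^j$ maps smooth sections into $\dot H^\mu$, so that $\rho_+^j(tP-z)R=\rho_+^j$. Also $\rho^jR=\rho_+^jR$. These identities hold on $L^2$, and by density on the spaces of Lemma \ref{lem_reg}. For $W=RT_1W'$ they give
$$
\rho^jW=z^{-1}t\rho_+^jPW-z^{-1}\rho_+^jT_1W'.
$$
If $T_1$ is a function, we repeat the argument with $W'$. For unmarked $W$ we arrive at
\begin{equation}\label{eq_rhoW}
\rho^jW=\rho_+^jW_M(0)+t\sum_i z^{-k_i}\rho_+^jB_iW_i,
\end{equation}
a finite sum with $k_i\geq1$, $B_i\in\Psi^{m_0}(M)$ and unmarked words $W_i$. For marked $W$, the $W_i$ may be marked. The first term is then absent, or replaced by a term $z^{-k}\rho_+^jTW'$ with $T$ a marked letter and $W'$ unmarked.

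\emph{Step 3: unmarked words.}
For $N\leq0$ the expansion holds with $s=1$, by Lemma \ref{lem_est}(1). Assume that it holds to order $N-m_0$, with index $s'\geq1$, for all unmarked words. Choose $D$ such that letters of depth at least $D$ map $H^{-s'}$ to $H^{s'}$. Choose $q\geq2$ with $\kappa(q-1)-m_0-1\geq N$. Finally, choose
$$
r>2\max(qD,\ s'+m_0+3).
$$
These choices do not depend on the word. For $\rho^jW$ with $W$ of depth $d$ and $j+d=r$, at least one of the following cases occurs.
\begin{itemize}
\item[(a)] We have $j\geq r/2$. By \eqref{eq_rhoW} and the induction hypothesis, $\rho^jW$ is a constant plus an expansion of type $tI$ to order $N$, in $\sL(H^{s'},H^{-s'-m_0-1})$.
\item[(b)] At least $q$ letters have positive depth. Then $W=O(h^N)$ by Lemma \ref{lem_est}(2).
\item[(c)] Some letter has depth at least $D$. Then $W=tW_1BW_2$ with $B:H^{-s'}\to H^{s'}$. Multiplying the expansions of $W_1$ and $W_2$ gives an expansion of type $tI$ to order $N$.
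\end{itemize}
Set $s=s'+m_0+1+r$. In $\sL(H^s,H^{-s})$, every element of $\cC_r$ is thus a constant plus an expansion of type $tI$ to order $N$. We apply Lemma \ref{lem_ode} to \eqref{eq_recW}. The exponents $1,\ldots,r$ are non-zero integers, so the result is of type $I$. This completes the induction.

The constant term $W_0$ is a weak limit of operators uniformly bounded on $L^2$, so it is bounded on $L^2$. By \eqref{eq_rhoW}, $\rho^jW_0=\rho_+^jW_M(0)$. As $\rho\neq0$ almost everywhere, $W_0=\Pi W_M(0)$.

\emph{Step 4: marked words.}
We run the same induction, starting from $N\leq-m_0-1$ by Lemma \ref{lem_est}(2). At each stage we also take $s'\geq s(|N|+m_0+1)$, the index from Step 3 for unmarked words. Case (b) is unchanged. In cases (a) and (c), there are two possibilities. Either the term has a factor $t$ and contains at most one marked word, to which the induction hypothesis applies. Or the marked letter has been split off, and only unmarked words remain. Hence the elements of $\cC_r$ have expansions to order $N$ with exponents in $I\cup(I+m_0+1-m)$. Lemma \ref{lem_ode} adds the exponents $i-m$, $i\geq1$.
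\end{proof}

\subsection{The interior contribution}

\begin{proposition}\label{prop_int}
Let $C$ be a cycle of depth $d$, with no restriction on $m$. Then $\tr(\Pi C_M)$ has an expansion to every order. Its terms are multiples of
$$
h^{r-n-m_C}\ \ (r\geq d),\qquad t^k,\qquad t^k\log h\qquad(k\in\bN_0).
$$
The last occurs only if $km_0=r-n-m_C$ for some $r\geq d$. If $C$ is unmarked, we may take $k\geq1$.
\end{proposition}

\begin{proof}
For smooth $\psi$, the analogue of \eqref{eq_trV} on $M$ and the identity $\sum\tilde V_if_i=n$ give $\tr(\psi\cE_0(C_M))=n\tr(\psi C_M)$. By Lemma \ref{lem_euler},
$$
(\theta+n+m_C-d)\tr(\psi C_M)=\tr(\psi C'_M),
$$
where $C'\in\cW_{d+1}$ does not depend on $\psi$. The operators involved are trace-class on $L^2$, so bounded pointwise approximation extends this to $\psi=\Pi$. We iterate. Once the depth is large enough, Lemma \ref{lem_est}(4) shows that the right-hand side is a polynomial in $t$ modulo $O(h^N)$. In the unmarked case this polynomial has no constant term. Lemma \ref{lem_ode} concludes the proof.
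\end{proof}

\subsection{The boundary contribution}

We first compare $W_\Omega$ and $W_M$ on sections that vanish to high order at the boundary.

\begin{lemma}\label{lem_far}
For every $N$ there is $j_0$ with the following property. Let $W$ be an unmarked word, let $T$ be a pseudo-differential operator of order at most $|m|$, and let $\psi=\rho_+^j\phi$ with $j\geq j_0$ and $\phi\in C^\infty(M)$. Then $(W_\Omega-W_M)\psi T$ is trace-class on $L^2$, and its trace has an expansion of type $tI$ to order $N$.
\end{lemma}

\begin{proof}
We may assume $N>0$. Set $Y=R_\Omega(tP-z)-1$. Then $R_\Omega-R_M=YR_M$, and $Y$ vanishes on $\dot H^\mu$. A telescoping sum gives
$$
W_\Omega-W_M=\sum_{i=0}^\ell G_iW^{(i)}_M,\qquad
G_i=R_\Omega T_1\cdots R_\Omega T_i\,Y,\qquad W^{(i)}=RT_{i+1}\cdots T_\ell R.
$$
By Proposition \ref{prop_word}, each $G_i$ has an expansion of type $I$ to order $N$ in $\sL(H^s,H^{-s})$, with $s=s(N)+m_0$. For fixed $t$, it also maps $H^s$ to $L^2$.

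Let $\cK(x,y)$ be the kernel of $W^{(i)}_M$. For $p\geq1$,
$$
\cK_p(x,y)=(\rho(y)-\rho(x))^p\,\cK(x,y)
$$
is the kernel of a $p$-fold commutator with $\rho$, which belongs to $\cW_p$. Let $r$ be given. By Lemma \ref{lem_est}(4), if $p$ is large in terms of $r$ and $N$, then $\cK_p$ is a polynomial in $t$ without constant term, modulo $O(h^N)$, in $C^r(M\times M)$.

Choose $\chi\in C^\infty(\bR)$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1/2,\infty)$. On $\bR^2$, define
$$
g(a,b)=b^{2p}(b-a)^{-p}\chi(a/b)\quad\text{if }b>0,\qquad g(a,b)=0\quad\text{if }b\leq0.
$$
This function is homogeneous of degree $p$ and of class $C^{2p-1}$ away from the origin. Hence it is of class $C^{p-1}$. Let $S_i$ be the operator with kernel $g(\rho(x),\rho(y))\cK_p(x,y)$. For $r$ and $p$ large, independently of $W$, the operator $S_i$ is trace-class from $H^{-s-|m|}$ to $H^s$. In that norm it is a polynomial in $t$ without constant term, modulo $O(h^N)$.

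Where $\rho(x)<0$, the kernel of $S_i$ equals $\cK(x,y)\rho_+(y)^{2p}$. So $W^{(i)}_M\rho_+^{2p}-S_i$ maps smooth sections into $\dot H^\mu$, where $Y$ vanishes. For $j\geq j_0=2p$ we conclude that
$$
(W_\Omega-W_M)\psi T=\sum_iG_iS_i\,\rho^{j-2p}\phi\,T.
$$
The statement follows by multiplying the expansions of $G_i$ and $S_i$.
\end{proof}

\begin{proposition}\label{prop_bdry}
Let $C$ be a cycle of depth $d$. Then $\tr(C_\Omega)-\tr(\Pi C_M)$ has an expansion to every order. It consists of pure powers $h^{r+1-n-m_C}$, $r\geq d$, and of terms with exponents in $J\setminus\{0\}$. If $C$ is unmarked, the latter are of the form $h^{km_0+j}\log^lh$ with $k\geq1$, $j\geq0$ and $l\leq\nu(k)$.
\end{proposition}

\begin{proof}
Let $\cF_r$ be the span of the functions
$$
F=\tr(\rho^jC_\Omega)-\tr(\rho_+^jC_M),\qquad C\in\cW_{d'},\quad j+d'=r.
$$
By \eqref{eq_trV} and \eqref{eq_frame},
$$
\tr(\rho^j\cE(C_\Omega))=\tr\big((n-(j+1)Z\rho)\,\rho^jC_\Omega\big),
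$$
and the same formula holds with $C_M$ and $\rho_+^j$. Since $Z\rho-1$ is a smooth multiple of $\rho$, Lemma \ref{lem_euler} yields
\begin{equation}\label{eq_recF}
(\theta+n+m_C-1-r)\,\cF_r\subset\cF_{r+1}.
\end{equation}
Fix $N>0$. We claim that, for $r$ large, every $F\in\cF_r$ has an expansion to order $N$ with exponents in $J\setminus\{0\}$, and of type $tI$ in the unmarked case. The proposition follows from this claim, \eqref{eq_recF} and Lemma \ref{lem_ode}.

Write $C=T_0W$. Suppose first that $j\geq r/2$. Since $W_\Omega\rho^j=W_\Omega\rho_+^j$, we have $F=\tr((W_\Omega-W_M)\rho_+^jT_0)$, and Lemma \ref{lem_far} applies.

Suppose now that $d'\geq r/2$. By Lemma \ref{lem_est}(4), $\tr(\rho_+^jC_M)$ is a polynomial in $t$ modulo $O(h^N)$. Its constant term is $\tr(\rho_+^jT_0W_M(0))$, which is zero if $W$ contains a letter $tB$. Choose $D$ such that letters of depth at least $D$ are trace-class from $H^{-s(N)}$ to $H^{s(N)}$. Choose $q\geq2$ with $\kappa(q-1)\geq N+(K+1)m_0+1$. If $r\geq2qD$, one of the following cases occurs.
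\begin{itemize}
\item At least $q$ letters have positive depth. Then $W$ contains a letter $tB$, and $\tr(\rho^jC_\Omega)=O(h^N)$ by Lemma \ref{lem_est}(3).
\item We have $W=W_1\,tB\,W_2$, with $tB$ of depth at least $D$. Then $\tr(\rho^jC_\Omega)=t\tr(BW'_\Omega)$ for the word $W'=W_2(\rho^jT_0)W_1$. By Proposition \ref{prop_word}, this has an expansion with exponents in $(I+m_0)\cup(I+m_0+1-m)$. It is of type $tI$ if $C$ is unmarked.
\item The letter $T_0$ is marked, of depth at least $D$. By Proposition \ref{prop_word}, $\tr(\rho^jT_0W_\Omega)$ has an expansion of type $I$, with constant term $\tr(\rho^jT_0\Pi W_M(0))$. As $W_M(0)$ is a function, this equals $\tr(\rho_+^jT_0W_M(0))$. So the constant terms cancel in $F$.
\end{itemize}
This proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main} and Corollary \ref{cor_content}}

Consider the cycle $C=AR^{K+1}$, in which $K$ letters are equal to $1$. After enlarging $K$, we claim that
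\begin{equation}\label{eq_split}
\sum_i\frac{(Ae_i,e_i)}{(t\lambda_i-z)^{K+1}}=\tr(\Pi AR_M^{K+1})+F(t,z).
\end{equation}
Here the series converges absolutely, and $F$ has an expansion made of pure powers $h^{r+1-n-m}$, $r\geq0$, and of terms with exponents in $J\setminus\{0\}$.

Suppose first that $\Re m<m_0+1$. The polynomial bounds on $\|e_i\|_{H^{\sigma_0+\mu}}$ show that, for large $K$, the eigenfunction expansion of $R_\Omega^{K+1}$ converges in trace norm from $H^{-\sigma_0-\mu}$ to $H^{\sigma_0+\mu}$. So the left-hand side is $\tr(C_\Omega)$, and Proposition \ref{prop_bdry} applies.

Suppose instead that the kernel of $A$ is compactly supported in $\Omega\times\Omega$. Then $A=\psi A$ with $\psi\in C_c^\infty(\Omega)$, and $\psi\in\rho_+^jC^\infty(M)$ for every $j$. By Lemma \ref{lem_far}, $R_\Omega^{K+1}A$ is trace-class on $L^2$, and its trace differs from $\tr(\Pi AR_M^{K+1})$ by an expansion of type $tI$. Computing this trace in the basis $(e_i)$ gives \eqref{eq_split}.

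\smallskip

Now choose a Schwartz function $f$, depending linearly and continuously on $\eta$, such that $(-1)^Kf^{(K)}/K!=\eta$ on $[-1,\infty)$. It has an almost analytic extension $\tilde f$ with
$$
|\bar\partial\tilde f(z)|\leq C_N(|z|+|\Im z|^{-1})^{-N}\qquad\text{for all }N,
$$
where $C_N$ is a Schwartz semi-norm of $f$; see \cite[Chapter 8]{DS} and \cite[Section 3.1]{F}. With $L(dz)$ the Lebesgue measure, the Cauchy--Pompeiu formula gives
$$
\eta(\lambda)=\frac1\pi\int_\bC\bar\partial\tilde f(z)\,(\lambda-z)^{-K-1}L(dz),\qquad\lambda\geq-1.
$$
All our coefficients and remainders are polynomially bounded in $|z|+|\Im z|^{-1}$. We may therefore integrate \eqref{eq_split} and its expansion against $\bar\partial\tilde f/\pi$. This gives
\begin{equation}\label{eq_split2}
\tr(A\eta(t\cL))=\tr(\Pi A\eta(tP))+F_\eta(t),
\end{equation}
where $F_\eta$ has an expansion of the same form as $F$. Together with Proposition \ref{prop_int}, this proves \eqref{eq_main} and the assertion on the remainders.

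Treating $A=\phi$ as an unmarked letter gives Part (5). Integrating Proposition \ref{prop_word} for $W=R^{K+1}$ gives Corollary \ref{cor_content}.

Logarithms are created only by coincidences of exponents in Lemma \ref{lem_ode}. If $m_0$ is irrational, then $\nu\equiv0$, so there are none for unmarked words. For marked words and cycles, a coincidence is an element of $(\bZ-m)\cap J$. This set is empty under the hypotheses of Part (4), which is thus proved.

\smallskip

For Part (1), let $Z_\eta(t)$ be the sum over the positive eigenvalues. It differs from $\tr(A\eta(t\cL))$ by a smooth function of $t$, and it decays rapidly as $t\to\infty$. For large $\Re s$,
$$
\int_0^\infty Z_\eta(t)\,t^{s-1}dt=\cM\eta(s)\zeta(s).
$$
The expansion of $Z_\eta$ continues the left-hand side meromorphically to $\bC$. A term $t^\gamma\log^lt$ produces the polar part $(-1)^ll!\,(s+\gamma)^{-l-1}$. Taking $\eta(\lambda)=e^{-\lambda}$ on $[-1,\infty)$, so that $\cM\eta=\Gamma$, shows that $\zeta$ is meromorphic. For general $\eta$, the formula in Part (1) follows from
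$$
\Res_{s=-\gamma}\ t^{-s}(-1)^ll!\,(s+\gamma)^{-l-1}=t^\gamma\log^lt.
$$
This also gives the formula for $c_j$ in Part (2).

If $\Omega=M$, then $F_\eta=0$. By Proposition \ref{prop_int}, the poles of $\Gamma\zeta$ lie in $\{s_j\}\cup(-\bN_0)$. They are at most double at the points common to both sets, and simple elsewhere. This gives the poles of $\zeta$ in Part (3).

It remains to prove the locality assertions. Let $(\tilde A,\tilde P)$ be a second pair with $A-\tilde A\in\Psi^{m-j-1}_{cl}(M)$ and $P-\tilde P\in\Psi^{m_0-j-1}_{cl}(M)$. Since $R-\tilde R=-R\,t(P-\tilde P)\tilde R$, the difference $AR^{K+1}-\tilde A\tilde R^{K+1}$ is a combination of cycles of depth $j+1$. Apply Proposition \ref{prop_int}, together with Proposition \ref{prop_bdry} if $\Re m<m_0+1$ and Lemma \ref{lem_far} otherwise. If $j-m-n\notin J$, the difference of the two expansions has no term with this exponent. If $\Omega=M$, it has no term with this exponent when $s_j\notin-\bN_0$, and no logarithmic one when $s_j\in-\bN_0$. In each case the two zeta functions have the same residue at $s_j$. \qed

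\subsection{Proof of Theorem \ref{thm_TR}}

We use \eqref{eq_split2} with $\eta(\lambda)=e^{-\lambda}$ on $[-1,\infty)$. All elements of $J\setminus\{0\}$ have positive real part. So $F_\eta$ has no logarithm at order $t^0$, and it has no constant term unless $m\in\bZ_n$.

For the term $\tr(\Pi Ae^{-tP})$, we may assume $P>0$. Indeed, modifying finitely many eigenvalues of $P$ changes this term by a smooth function of $t$ vanishing at $0$. Its Mellin transform is then $\Gamma(s)\tr(\Pi AP^{-s})$. We integrate over $\Omega$ the result recalled in Section \ref{subsec_res}. It shows that the term of order $t^0$ in $\tr(\Pi Ae^{-tP})$ is $\TR_\Omega(A)$ if $m\notin\bZ_n$, and is $-m_0^{-1}\res_\Omega(A)\log t$ plus a constant otherwise.

The same is therefore true of $\tr(Ae^{-t\cL})$. The statement now follows from Theorem \ref{thm_main}(1). \qed

\subsection{Proof of Proposition \ref{prop_opt}}

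Let $u\in C^\infty(M)$ be equal to $1$ near $\partial\Omega$. Taking the Laplace transform in Corollary \ref{cor_content} gives, as $w\to+\infty$,
$$
G(w)=((\cL+w)^{-1}\Pi u,u)\sim\sum_{a,b\geq0}g_{a,b}\,w^{-1-a-b/m_0},\qquad g_{0,0}=\|\Pi u\|^2.
$$

We claim that $g_{0,1}\neq0$. Otherwise, $((1-e^{-t\cL})\Pi u,u)=O(t^\beta)$ with $\beta=\min(1,2/m_0)$. Then $\Pi u$ lies in the domain of $|\cL|^{\beta'/2}$ for every $0<\beta'<\beta$. By interpolation between $L^2(\Omega)$ and the form domain, $\Pi u\in H^{m_0\beta'/2}$. As $m_0>1$, we can take $m_0\beta'>1$. This is impossible, because $\Pi u$ jumps across $\partial\Omega$.

By \eqref{eq_rhoW} and the irrationality of $m_0$, adding an element of $C_c^\infty(\Omega)$ to $u$ does not change $g_{0,b}$ for $b\geq1$. So we can vary $g_{0,0}$ over an interval while these coefficients stay fixed.

For $\epsilon>0$, let $\cL_\epsilon$ be the Dirichlet realisation of $P+\epsilon(\,\cdot\,,u)u$. For large $w$, the formula for the determinant of a rank one perturbation and Frullani's integral give
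$$
\log(1+\epsilon G(w))=\sum_i\log\frac{\lambda_i(\cL_\epsilon)+w}{\lambda_i(\cL)+w}
=\int_0^\infty e^{-wt}\big(\tr e^{-t\cL}-\tr e^{-t\cL_\epsilon}\big)\frac{dt}t.
$$
On the left, the coefficient of $w^{-k-j/m_0}$ is a polynomial in $\epsilon$. Its $\epsilon^k$-coefficient is $(-1)^{k-1}/k$ times the coefficient of $X^j$ in $(\sum_bg_{0,b}X^b)^k$. The latter is a polynomial in $g_{0,0}$ containing the non-zero monomial $\binom kjg_{0,1}^jg_{0,0}^{k-j}$.

Hence, for suitable $u$ and $\epsilon$, the power $w^{-k-j/m_0}$ occurs on the left. By Watson's lemma, $t^{k+j/m_0}$ occurs in the heat trace of $\cL$ or of $\cL_\epsilon$; call this operator $\cL'$. The point $s=-k-j/m_0$ is not a pole of $\Gamma$, so it is a pole of the zeta function of $\cL'$. By Theorem \ref{thm_main}(1), any $\eta\in C_c^\infty(0,\infty)$ with $\cM\eta(s)\neq0$ has the required property. \qed

\end{document}
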